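# Generalized ranks from a spanning tree: a short proof of the Dey–Xin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Xin proved that the generalized rank of the homology of a poset-indexed filtration of size $t$, with at most $n$ simplices per complex, can be computed in $O(tn^{\omega+1}+t^\omega n^2)$ time. We give a short elementary proof, which also improves the bound by a factor of $n$. The idea is that global sections can be described along a spanning tree by only $n+t$ unknowns.

## 1. The theorem and earlier work

### Setting

Let $P$ be a finite connected poset. It is given by a directed graph $G=(P,E)$ whose arrows $a:p\to q$ satisfy $p<q$ and include all cover relations. A *$P$-filtration* is a family of finite simplicial complexes $K_p$ with $K_p\subseteq K_q$ whenever $p\le q$. As in [DX], put

$$
m=|P|+|E|,\qquad e=\sum_{(p\to q)\in E}|K_q\setminus K_p|,\qquad t=\max(m,e),
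$$

and let $n\ge1$ bound the number of simplices in each $K_p$. The input consists of $G$, one complex $K_r$, and the list $K_q\setminus K_p$ for each arrow. Simplices are numbered and come with their lists of facets.

Fix a field $\mathbb F$, whose operations have unit cost, and a degree $k\ge0$. The spaces $M_p=H_k(K_p;\mathbb F)$, with the maps induced by inclusion, form a persistence module $M$. We write $M_a$ for the map on the arrow $a$. The *generalized rank* $\operatorname{rk}M$ is the rank of the canonical map

$$
\lim M\longrightarrow M_r\longrightarrow\operatorname{colim}M,
$$

which does not depend on $r$ [KM].

Throughout, $\omega\in(2,3]$ is any constant such that $s\times s$ matrices over $\mathbb F$ can be multiplied in $O(s^\omega)$ operations.

### Earlier work

The main theorem of Dey and Xin [DX, Theorem 6.2] says that, over a finite field, $\operatorname{rk}M$ can be computed in time

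$$
O(tn^{\omega+1}+t^\omega n^2). \tag{1}
$$

This is $O(t^{\omega+2})$ when $n=O(t)$. Extending the two-parameter method of Dey, Kim and Mémoli [DKM], they unfold $M$ into a zigzag module and decompose it with cycle representatives. They then develop a theory of which intervals can be modified and folded back. Each candidate interval is tested by a further zigzag computation on a coned filtration.

The simplest known algorithm solves the linear equations that define the limit and the colimit. There are up to $mn$ unknowns, so the cost is $O((mn)^\omega)$. Dey and Lesnick [DL] refine this approach using minimal initial functors, keeping one block of unknowns for each minimal element of $P$. Related reductions and rank formulas appear in [BDL, AL].

Dey and Lesnick remark that direct computation is asymptotically faster than [DX]. This is so when the arrows add many simplices: if $e=\Theta(mn)$, the direct cost is $O(t^\omega)$. However, the elimination bound for these systems does not imply (1) in general.

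For example, let $P$ have $s$ minima and $s$ maxima, with a $2s$-cycle as its Hasse diagram. Put the same wedge of $s$ hollow triangles at every minimum, and fill the $i$-th triangle at the $i$-th maximum. Then $n$ and $t$ are $\Theta(s)$, but for $k=1$ the minima alone carry $s^2$ unknowns. The elimination bound is $s^{2\omega}$, whereas (1) requires $s^{\omega+2}$. The method below uses $O(s)$ unknowns.

### What is new

**Theorem.** *Over any field, $\operatorname{rk}M$ can be computed deterministically in time*

$$
O\big(mn(n+e)^{\omega-1}\big)\ \subseteq\ O(tn^\omega+t^\omega n).
$$

*In particular, the time is $O(t^{\omega+1})$ when $n=O(t)$.*

This is (1) divided by $n$, for all $n$ and $t$. The proof uses no zigzag persistence, no folding and no decomposition theorem. Its only outside inputs are row reduction and the exact homology sequence of a pair. Even ordinary Gaussian elimination gives $O(t^4)$ when $n=O(t)$, which already implies the $O(t^{\omega+2})$ bound of [DX].

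Several ingredients are known. Seigal, Harrington and Nanda [SHN] compute sections by propagating values along a directed tree and imposing the remaining equations as a kernel condition. Our computation of homology coordinates is standard; compare the annotations of [BCCDW].

The new step is to propagate *against* arrows as well. Crossing $a$ backwards requires only $\dim\ker M_a$ new unknowns, and in a filtration these numbers sum to at most $e$.

Section 3 contains the whole proof. Section 4 recovers the other algorithmic results of [DX].

## 2. Linear algebra used

We use one standard result [IMH, JPS]:

> The reduced row echelon form of a $u\times v$ matrix over a field can be computed in $O(uv\min(u,v)^{\omega-2})$ operations.

For $\omega=3$ this is Gauss–Jordan elimination. From the echelon form one reads off the rank, the pivot columns and a basis of the kernel.

For a matrix $A$ of size at most $n\times n$, it also gives a *generalized inverse*, meaning a matrix $S$ with $ASA=A$, in $O(n^\omega)$ time. Indeed, reduce $[A\mid I]$ to $[\hat A\mid T]$, so that $TA=\hat A$ with $T$ invertible. Let $J$ have a $1$ in position $(j,i)$ for each pivot position $(i,j)$ of $\hat A$, and zeros elsewhere. Then $\hat AJ\hat A=\hat A$, so $S=JT$ works.

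## 3. The proof

A *diagram* $V$ on a directed graph assigns a coordinate space $V_p$ to each vertex and a matrix $V_a:V_p\to V_q$ to each arrow $a:p\to q$. A *section* is a family of vectors $v_p\in V_p$ with $V_av_p=v_q$ for every arrow.

**Lemma 1 (few unknowns suffice).** *Let $V$ be a diagram on a directed graph that is connected as an undirected graph and has $m$ vertices and arrows in total. Suppose that $\dim V_p\le n$ for all $p$, and put*

$$
D=n+\sum_a\dim\ker V_a .
$$

*In time $O(mnD^{\omega-1})$ one can compute matrices $Y_p$, all with the same number $c\le D$ of columns, such that the sections of $V$ are exactly the families $(Y_py)_p$ with $y\in\mathbb F^c$.*

*Proof.* For every arrow $a$, compute a basis of $\ker V_a$ and a generalized inverse $S_a$ of $V_a$. Choose a spanning tree with root $r$, ignoring the directions of the arrows. Our space of unknowns is

$$
U=V_r\oplus\bigoplus_a\ker V_a,\qquad \dim U\le D.
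$$

Write its elements as $x=(x_r,(x_a)_a)$. Define linear maps $X_p:U\to V_p$ from the root outwards. Set $X_rx=x_r$, and for a child $q$ of $p$ set

$$
X_qx=\begin{cases}
V_aX_px&\text{if the tree arrow is }a:p\to q,\\
S_aX_px+x_a&\text{if the tree arrow is }a:q\to p.
\end{cases}
$$

We claim that every section $v$ has the form $(X_px)_p$. Take $x_r=v_r$, and for each arrow $a:q\to p$ take $x_a=v_q-S_av_p$. This vector lies in $\ker V_a$, because

$$
V_ax_a=V_av_q-V_aS_aV_av_q=0 .
$$

In both cases of the recursion, $X_px=v_p$ implies $X_qx=v_q$. The claim follows by induction along the tree.

Now let $R$ be the matrix obtained by stacking the blocks

$$
V_aX_p-X_q\qquad(a:p\to q)
$$

over all arrows, including those of the tree. By definition, $(X_px)_p$ is a section if and only if $Rx=0$. Let the columns of $N$ be a basis of $\ker R$. Then $Y_p=X_pN$ has the required property.

For the running time, note that $n\le D\le mn$.

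- The kernels and generalized inverses of the $V_a$ cost $O(mn^\omega)$.
- Each $X_q$ and each block of $R$ needs one product of matrices of sizes at most $n\times n$ and $n\times D$. Together these cost $O(mn^{\omega-1}D)$.
- The matrix $R$ and the stack of all $X_p$ each have size at most $mn\times D$. Finding $N$ and multiplying the stack by it therefore cost $O(mnD^{\omega-1})$.

The last term dominates. ∎

**Lemma 2 (filtrations have small kernels and cokernels).** *Bases of all $M_p$ and matrices of all $M_a$ can be computed in $O(mn^\omega)$ time. Moreover,*

$$
\sum_a\big(\dim\ker M_a+\dim\operatorname{coker}M_a\big)\le e .
$$

*Proof.* For an arrow $a:p\to q$, the sequence

$$
H_{k+1}(K_q,K_p)\to M_p\xrightarrow{\,M_a\,}M_q\to H_k(K_q,K_p)
$$

is exact. The relative chain complex has the simplices of $K_q\setminus K_p$ as a basis. Hence the two outer spaces have total dimension at most $|K_q\setminus K_p|$. Summing over $a$ gives the inequality.

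A traversal of $G$ writes down every $K_p$ and its boundary matrices in $O(mn^2)$ total time. For each $p$, compute a matrix $Z_p$ whose columns are a basis of the $k$-cycles of $K_p$. The pivot columns of $[\partial_{k+1}\mid Z_p]$ form a basis $[B_p\mid A_p]$ of these cycles, in which $B_p$ is a basis of the boundaries. Thus the columns of $A_p$ represent a basis of $M_p$.

For $a:p\to q$, regard the columns of $A_p$ as cycles of $K_q$. Then $A_p=B_qW+A_qM_a$ for unique matrices $W$ and $M_a$, and row reduction of $[B_q\mid A_q\mid A_p]$ finds them. In all, we have reduced $O(m)$ matrices of size $O(n)\times O(n)$. ∎

**Proof of the Theorem.** Compute the matrices $M_a$ by Lemma 2. Every relation of $P$ is a composite of arrows of $G$, so $\lim M$ is the space of sections of $M$ on $G$.

By the universal property of the colimit, a linear functional on $\operatorname{colim}M$ is a family of functionals on the $M_p$ compatible with the arrows. In coordinates, it is a family of vectors $f_p$ with $M_a^{\mathsf T}f_q=f_p$ for every $a:p\to q$. This is exactly a section of the transposed diagram $M^{\mathsf T}$ on the reversed graph. The value of this functional on the image of a section $v$ is $f_r^{\mathsf T}v_r$. Hence $\operatorname{rk}M$ is the rank of the bilinear form $(f,v)\mapsto f_r^{\mathsf T}v_r$.

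Apply Lemma 1 to $M$ and to $M^{\mathsf T}$, obtaining matrices $Y_p$ and $Y'_p$. Their columns give spanning sets of the two spaces of sections, so

$$
\boxed{\ \operatorname{rk}M=\operatorname{rank}\big((Y'_r)^{\mathsf T}\,Y_r\big).\ } \tag{2}
$$

We have $\dim\ker M_a^{\mathsf T}=\dim\operatorname{coker}M_a$. By Lemma 2, both applications of Lemma 1 therefore have $D\le\Delta:=\min(n+e,\,mn)$, and they cost $O(mn\Delta^{\omega-1})$. Evaluating (2) costs $O(\Delta^\omega)$, and Lemma 2 costs $O(mn^\omega)$. Since $n\le\Delta\le mn$, the total is

$$
O(mn\Delta^{\omega-1})\subseteq O\big(mn(n+e)^{\omega-1}\big)\subseteq O(tn^\omega+t^\omega n). \qquad ∎
$$

## 4. The other algorithmic results of Dey and Xin

Nothing in this section is needed for the Theorem.

### Full interval summands

Let $\mathbb I$ be the full interval module, with $\mathbb F$ at every point and identity maps. The algorithm of [DX] also outputs summands of $M$ isomorphic to $\mathbb I$. We obtain them from (2) by the usual splitting argument that identifies generalized rank with multiplicity [Ki, CL].

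**Corollary 3.** *Within the time bound of the Theorem, one can compute a decomposition $M\cong\mathbb I^\rho\oplus M'$, where $\rho=\operatorname{rk}M$ and $M'$ has no full interval summand. This includes a representative cycle for each copy of $\mathbb I$ at each point of $P$.*

*Proof.* Row reduction of the matrix in (2) and of its transpose selects $\rho$ independent columns and $\rho$ independent rows. Since the matrix has rank $\rho$, they meet in an invertible submatrix $C$.

Let $\alpha_p$ consist of the corresponding columns of $Y_p$, and let $\beta_p$ consist of the corresponding rows of $(Y'_p)^{\mathsf T}$. These define module maps

$$
\mathbb I^\rho\xrightarrow{\ \alpha\ }M\xrightarrow{\ \beta\ }\mathbb I^\rho .
$$

On each arrow $a:p\to q$ we have $\beta_p\alpha_p=\beta_qM_a\alpha_p=\beta_q\alpha_q$. By connectedness, $\beta_p\alpha_p=C$ for all $p$. So $\beta\alpha$ is an isomorphism, and $M=\operatorname{im}\alpha\oplus\ker\beta$ with $\operatorname{im}\alpha\cong\mathbb I^\rho$.

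Generalized rank is additive and $\operatorname{rk}\mathbb I=1$. Thus $M'=\ker\beta$ has rank $0$ and has no summand $\mathbb I$.

The representative cycles at $p$ are the columns of $A_p\alpha_p$. Since $\rho\le n$, these cycles and a basis of $\ker\beta_p$ cost $O(n^\omega)$ per point. ∎

### Top-dimensional homology

**Proposition 4.** *Suppose every $K_p$ has dimension at most $k$, and let $L=\bigcap_pK_p$. Then*

$$
\operatorname{rk}M=\dim H_k(L).
$$

*This number can be computed in $O(t+n^\omega)$ time, and in $O(t+n)$ time when $k=1$.*

These give the bounds of [DX, Theorems 7.1 and 7.2]: $O(t^\omega)$ when $n=O(t)$, and linear time for graphs.

*Proof.* Let $K=\bigcup_pK_p$. There are no nonzero $k$-boundaries, so each $M_p$ is the cycle space $Z_k(K_p)\subseteq Z_k(K)$, and all maps are inclusions. By connectedness, a section is a single cycle lying in every $K_p$. Hence $\lim M=Z_k(L)=H_k(L)$.

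The inclusions into $Z_k(K)$ induce a map $\operatorname{colim}M\to Z_k(K)$. Its composite with $\lim M\to\operatorname{colim}M$ is the inclusion $Z_k(L)\subseteq Z_k(K)$. So the limit-to-colimit map is injective, which proves the formula.

A simplex that occurs in some input list $K_q\setminus K_p$ is not in $L$. A simplex of $K_r$ that occurs in no list belongs to every $K_p$, by connectedness. Thus $L$ is obtained in $O(t+n)$ time by deleting all listed simplices from $K_r$.

One row reduction then gives $\dim H_k(L)$. For a graph, this dimension is the number of edges, minus the number of vertices, plus the number of components, and a graph search computes it in $O(n)$ time. ∎

## References

[AL] H. Asashiba and E. Liu, *Interval multiplicities of persistence modules*, arXiv:2411.11594.

[BCCDW] O. Busaryev, S. Cabello, C. Chen, T. K. Dey and Y. Wang, *Annotating simplices with a homology basis and its applications*, Proc. SWAT 2012.

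[BDL] T. Brüstle, J. Desrochers and S. Leblanc, *Generalized rank via minimal subposet*, arXiv:2510.10837.

[CL] E. W. Chambers and D. Letscher, *Persistent homology over directed acyclic graphs*, in Research in Computational Topology, Springer, 2018, 11–32.

[DKM] T. K. Dey, W. Kim and F. Mémoli, *Computing generalized rank invariant for 2-parameter persistence modules via zigzag persistence and its applications*, arXiv:2111.15058.

[DL] T. K. Dey and M. Lesnick, *Limit computation over posets via minimal initial functors*, arXiv:2601.00209.

[DX] T. K. Dey and C. Xin, *Computing generalized ranks of persistence modules via unfolding to zigzag modules*, arXiv:2403.08110.

[IMH] O. H. Ibarra, S. Moran and R. Hui, *A generalization of the fast LUP matrix decomposition algorithm and applications*, J. Algorithms 3 (1982), 45–56.

[JPS] C.-P. Jeannerod, C. Pernet and A. Storjohann, *Rank-profile revealing Gaussian elimination and the CUP matrix decomposition*, J. Symbolic Comput. 56 (2013), 46–68.

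[Ki] R. Kinser, *The rank of a quiver representation*, J. Algebra 320 (2008).

[KM] W. Kim and F. Mémoli, *Generalized persistence diagrams for persistence modules over posets*, arXiv:1810.11517.

[SHN] A. Seigal, H. A. Harrington and V. Nanda, *Principal components along quiver representations*, arXiv:2104.10666.
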